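\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EA}{E_{\mathcal{A}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\app}[2]{\bigskip\begin{center}{\bf\large Appendix #1: #2}\end{center}
\setcounter{equation}{0}\renewcommand{\theequation}{#1.\arabic{equation}}}

\begin{document}
\title{\bf The Bias of Covariance Targeting in High Dimensional
Scalar BEKK Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariance targeting is the standard way to fit a multivariate GARCH model to
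many assets. It has long been seen in simulations and in data that the resulting
estimate of the ARCH coefficient drifts towards zero as the number of assets
grows, but there has been no limit theory for this effect. We supply one for the
scalar BEKK model. Suppose the dimension $p$ and the sample size $n$ diverge with
$p/n\to c\in[0,1)$, and let $(a_0,b_0)$ be the true ARCH and GARCH coefficients.
We prove that the two-step quasi-maximum likelihood estimator converges to
$(a_c,b_0)$, identify $a_c$, and show that $0<a_c\le(1-c)a_0$. Thus the GARCH
coefficient is always estimated consistently, whereas the ARCH coefficient is
estimated consistently if and only if $p/n\to0$. The long run covariance matrix
is arbitrary, and the returns need only have finite variances. Under finite
fourth moments, the leading term of the bias is obtained in closed form.

\medskip
{\small\bf SHORT TITLE}: Bias of Covariance Targeting.
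\end{abstract}

\section{Introduction}

Forecasts of large conditional covariance matrices are needed throughout risk
management and portfolio allocation. One of the most widely used models for this
purpose is the scalar version of the BEKK model of Engle and Kroner (1995). The
$p$ dimensional return $Y_t$ has conditional mean zero and conditional covariance
matrix
\begin{equation}
H_t=(1-a_0-b_0)\Sigma+a_0Y_{t-1}Y_{t-1}^\T+b_0H_{t-1}.
\label{model}
\end{equation}
The dynamics involve only two parameters, but $\Sigma$ has $p(p+1)/2$, which is
too many for numerical optimisation. The usual remedy is covariance targeting
(Engle and Mezrich, 1996). One replaces $\Sigma$ by the sample covariance matrix
and maximises the Gaussian quasi-likelihood over the two remaining parameters.
For fixed $p$ this two-step estimator is consistent; see Francq, Horv\'ath and
Zako\"{\i}an (2011) and Pedersen and Rahbek (2014).

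When $p$ is large, however, the estimate of $a_0$ is found to be much too small.
Engle and Sheppard (2001) met this effect in the related dynamic conditional
correlation (DCC) model. Engle, Shephard and Sheppard (2008) and Pakel, Shephard,
Sheppard and Engle (2021) documented it for scalar BEKK and DCC models. They
attributed it to an incidental parameter problem, and developed composite
likelihood in order to avoid it. Hafner and Reznikova (2012) pointed to the ill
conditioning of the sample covariance matrix and proposed shrinking it. Engle,
Ledoit and Wolf (2019) combined the two remedies.

The evidence on the bias in this literature is numerical or heuristic, and the
theorems concern the alternative estimators. The closest rigorous work is Ding
and Zheng (2024). They study (\ref{model}) with $p$ proportional to $n$, show
that the spectrum of the sample covariance matrix can differ from that for
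independent data, and correct it. They estimate $(a_0,b_0)$ from a univariate
fit, so the multivariate likelihood does not enter their analysis. To our
knowledge, the basic questions about the two-step estimator have remained open.
For which dimensions is it consistent? What does it converge to otherwise? Is the
bias always downwards, and does it affect both coefficients?

We answer these questions for model (\ref{model}), with Gaussian, Student or more
general normal scale mixture innovations. The difficulty is that the target
depends on the whole sample, so the score is not a martingale, and the error of
the target does not vanish when $p/n\to c>0$. Moreover, the two parameters are
determined at very different scales. The average log-likelihood has a leading
term of order $p$, which depends only on $a/(1-b)$, while $b$ is determined by a
term of order $(\log p)^2$. We therefore need an expansion whose error is of
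order $\log p$.

The rest of the paper has the following plan. Section \ref{est} describes the
estimator. Section \ref{lim} defines its limit through a quadratic control problem
with random coefficients. Section \ref{asy} states and discusses the asymptotic
properties. The regularity conditions and the proofs are in the appendix.

\section{Estimation procedure}
\label{est}

We observe $Y_1,\dots,Y_n$, where $Y_t=r_tH_t^{1/2}z_t$. Here $z_t$ is standard
normal and $r_t$ is a positive scalar with $Er_t^2=1$. Let
$S=n^{-1}\sum_{t=1}^nY_tY_t^\T$. For $\theta=(a,b)$, set
$$
\hat H_1(\theta)=S,\qquad
\hat H_t(\theta)=(1-a-b)S+aY_{t-1}Y_{t-1}^\T+b\hat H_{t-1}(\theta),
$$
and
\begin{equation}
Q_n(\theta)=\frac1n\sum_{t=1}^n
\left\{\log\det\hat H_t(\theta)+Y_t^\T\hat H_t(\theta)^{-1}Y_t\right\}.
\label{Q}
\end{equation}
The covariance targeting estimator $\hat\theta=(\hat a,\hat b)$ is any measurable
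minimiser of $Q_n$ over
$$
\Theta=\{(a,b):\ a\ge0,\ b\ge0,\ a+b\le1-\delta\},
$$
where $\delta>0$ is fixed and may be arbitrarily small. We shall use the notation
$$
\omega(\theta)=\frac{1-a-b}{1-b}\in[\delta,1],\qquad w_j(\theta)=ab^{j-1}.
$$
These are the long run weights that $\hat H_t(\theta)$ puts on the target and on
$Y_{t-j}Y_{t-j}^\T$. At the true value $\theta_0=(a_0,b_0)$ we write
$\omega_0=\omega(\theta_0)$, $w_j=w_j(\theta_0)$ and
$\rho=\sum_{j\ge1}w_j=1-\omega_0$.

\section{The limiting value}
\label{lim}

Let $\epsilon_{su}$, $u<s$, be independent standard normal variables, independent
of $\{r_t\}$, and put
$$
A_{su}=r_s\,w_{s-u}^{1/2}\,\epsilon_{su},\qquad v_s=\omega_0r_s^2.
$$
For $\lambda\ge0$, define the random variable
\begin{equation}
J(\lambda)=\inf\left\{\lambda\sum_{s\ge0}x_s^2+
\sum_{s\ge1}\frac1{v_s}\Big(x_s-\sum_{0\le u<s}A_{su}x_u\Big)^2:\
x_0=1,\ x_1,x_2,\ldots\in\mathbb R\right\}
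\label{J}
\end{equation}
and the functions
$$
\Psi(\lambda)=E\log\{1+v_0J(\lambda)\},\qquad
D(\lambda)=E\,\frac{v_0}{1+v_0J(\lambda)}.
$$
By Lemma B.2, $\Psi$ is continuously differentiable on $[0,\infty)$,
$\Psi'(0)=1$, and $\lambda\Psi'(\lambda)$ increases strictly from $0$ to $1$.
For $c\in[0,1)$ we can therefore define $\lambda_c$, $\omega_c$ and $a_c$ by
\begin{equation}
\lambda_c\Psi'(\lambda_c)=c,\qquad
\omega_c=\frac{D(\lambda_c)}{\Psi'(\lambda_c)},\qquad
a_c=(1-b_0)(1-\omega_c).
\label{ac}
\end{equation}
At $c=0$ these formulae return the true values $\omega_0$ and $a_0$, so the
notation is consistent. None of these quantities involves $\Sigma$.

\section{Asymptotic properties}
\label{asy}

Our first result identifies the limit of the estimator.

\hd{Theorem 1.} {\it Suppose Assumptions (A1)--(A3) in Appendix A hold, so that
$p\to\infty$ and $p/n\to c\in[0,1)$. Then
\begin{description}
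\item{(I)} $\hat a\toP a_c$ and $\hat b\toP b_0$;
\item{(II)} $p^{-1}\{Q_n(\theta_0)-Q_n(\hat\theta)\}\toP
\omega_c/\omega_0-1-\log(\omega_c/\omega_0)$.
\end{description}}

\hd{Remark 1.} The proof shows where the limit comes from. Regress the
standardised cross-section $S^{-1/2}Y_t$ on its last $O(\log p)$ lags, with scalar
coefficients. To leading order, $\hat a/(1-\hat b)$ is the pooled $R^2$ of these
regressions. Standardising by $S$ makes all the singular values of the data matrix
equal. This removes part of the temporal dependence together with the
cross-sectional dependence, and so lowers the $R^2$. It does not alter the
geometric rate at which the regression coefficients decay, and it is this rate
that determines $\hat b$.

\medskip
The second result gives the direction and the size of the bias. Let
$\kappa=Er_t^4$ and $\gamma=a_0^2/\{1-(a_0+b_0)^2\}$.

\hd{Theorem 2.} {\it Suppose Assumptions (A1) and (A2) hold.
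\begin{description}
\item{(I)} For every $c\in[0,1)$,
$$0<a_c\le(1-c)\,a_0.$$
\item{(II)} If $(3\kappa-1)\gamma<1$, then, as $c\to0$,
$$
a_c=a_0-c\,\kappa(1-a_0-b_0)
\left[\frac1{\omega_0^2(1+\gamma)\{1-(3\kappa-1)\gamma\}}-1\right]+o(c).
$$
\end{description}}

Applying the two theorems along subsequences gives the exact condition for
consistency.

\hd{Corollary 1.} {\it Suppose Assumptions (A1) and (A2) hold, $p\to\infty$ and
$\limsup p/n<1$. Then $\hat b$ is consistent, and $\hat a$ is consistent if and
only if $p/n\to0$.}

\hd{Remark 2.} By Theorem 2(I), the limiting relative bias of $\hat a$ is at
least $c$, for every parameter value and every innovation law allowed by (A1). The
fitted dynamics disappear as $c\to1$. The bias can be much larger than this bound.
For Gaussian innovations and $(a_0,b_0)=(0.05,0.93)$ we have $\kappa=1$,
$\omega_0=2/7$ and $\gamma\approx0.0631$, and Theorem 2(II) gives a relative bias
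of about $4.9c$ for small $c$. The condition in Theorem 2(II) is the usual one for
the returns to have finite fourth moments.

\hd{Remark 3.} The results concern model (\ref{model}) with $\theta_0$ fixed. The
DCC recursion rescales each coordinate separately, which destroys the linear
representation in Lemma B.1, and we make no claim about that model.

\bigskip
\begin{center}{\bf\large APPENDIX}\end{center}

\app{A}{Regularity conditions}

\begin{description}
\item{Assumption A1.} $Y_t=r_tH_t^{1/2}z_t$, where the $z_t$ are i.i.d.\
$N(0,I_p)$, and the $r_t$ are i.i.d., positive and independent of $\{z_t\}$. The
law of $r_t$ does not depend on $n$, $Er_t^2=1$ and $Er_t^{-2}<\infty$.

\item{Assumption A2.} The coefficients $a_0>0$ and $b_0>0$ do not depend on $n$,
and $a_0+b_0<1-\delta$. The matrix $\Sigma$ is positive definite. The process
$(Y_t,H_t)$, $t\in\mathbb Z$, is a strictly stationary solution of (\ref{model}),
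with $H_t$ positive definite and independent of $\{(r_s,z_s):s\ge t\}$.

\item{Assumption A3.} As $n\to\infty$, $p\to\infty$ and $p/n\to c\in[0,1)$.
\end{description}

Assumption (A1) covers Gaussian innovations, and standardised multivariate $t$
innovations with any number of degrees of freedom above two. Nothing is assumed
about the eigenvalues of $\Sigma$ beyond positivity, so pervasive factors are
allowed.

\app{B}{A representation of the process}

Replacing $Y_t$ by $\Sigma^{-1/2}Y_t$ changes $Q_n$ by a constant. As $z_t$ is
spherical, it also gives a process with the law of the model with $\Sigma=I_p$. We
therefore take $\Sigma=I_p$ from now on. We write $\|\cdot\|$ for the Euclidean or
the spectral norm, and $C$ for constants that do not depend on $n$ or $t$.

Let $\cA$ be the $\sigma$-algebra generated by all the $r_s$ and $\epsilon_{su}$,
and let $\EA$ be the conditional expectation given $\cA$. Define $\phi_{uu}=1$ and
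$\phi_{su}=\sum_{u\le k<s}A_{sk}\phi_{ku}$ for $s>u$. Then $\phi_{su}$ is
independent of $v_u$, and $E\phi_{su}^2=\sum_{u\le k<s}w_{s-k}E\phi_{ku}^2$.
Solving this recursion and writing $N_u=\sum_{s\ge u}\phi_{su}^2$, we find
\begin{equation}
E\phi_{su}^2=a_0(a_0+b_0)^{s-u-1}\quad(s>u),\qquad EN_u=1/\omega_0.
\label{phi}
\end{equation}

The next lemma writes the model as an autoregression with scalar random
coefficients. For BEKK-ARCH processes this device is due to Pedersen and
Wintenberger (2018); see also Matsui and Pedersen (2022). We need a version with
infinitely many lags.

\hd{Lemma B.1.} Let $\xi_t$ be i.i.d.\ $N(0,I_p)$ and independent of $\cA$. The
process in Assumptions (A1) and (A2) has the same law as
\begin{equation}
Y_t=\sum_{u\le t}\phi_{tu}v_u^{1/2}\xi_u,\qquad\text{which satisfies}\qquad
Y_t=\sum_{u<t}A_{tu}Y_u+v_t^{1/2}\xi_t.
\label{rep}
\end{equation}

\hd{Proof of Lemma B.1.} The first series has orthogonal terms, so by (\ref{phi})
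it converges in $L^2$ and $E\|Y_t\|^2=p$. Its truncation to $u\ge-m$ solves the
second equation with the sum restricted to $u\ge-m$. Letting $m\to\infty$ gives
that equation.

Any solution as in (A2) satisfies $H_t\succeq\omega_0I$ and, for $t\ge-m$,
$$
H_t=\omega_0I+\sum_{-m\le u<t}w_{t-u}Y_uY_u^\T+b_0^{t+m}(H_{-m}-\omega_0I).
$$
Comparing conditional distributions, $(Y_t)_{t\ge-m}$ has the law of the solution
of
$$
Y_t=\sum_{-m\le u<t}A_{tu}Y_u+v_t^{1/2}\xi_t
+r_tb_0^{(t+m)/2}(H_{-m}-\omega_0I)^{1/2}\xi_t',
$$
where the $\xi_t'$ are further standard normal vectors, and $H_{-m}$, $\cA$,
$\{\xi_t\}$ and $\{\xi'_t\}$ are independent. By linearity, this solution is the
truncated series plus a remainder. Given $H_{-m}$, the remainder has mean square
$(a_0+b_0)^{t+m}\tr(H_{-m}-\omega_0I)$. By stationarity this tends to zero in
probability as $m\to\infty$. \hfill$\square$

\medskip
We work with (\ref{rep}) from now on, with
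$H_t=\omega_0I+\sum_{j\ge1}w_jY_{t-j}Y_{t-j}^\T$. Let $W=(Y_1,\dots,Y_n)^\T$ and
$V=\diag(v_1,\dots,v_n)$. Let $L$ be the $n\times n$ unit lower triangular matrix
with entries $-A_{su}$ below the diagonal, so that $L^{-1}=(\phi_{su})$. Put
$K=L^\T V^{-1}L$. Given $\cA$, the columns of $W$ are i.i.d.\ $N(0,B)$, where
$B=K^{-1}+B^-$ and $B^-\succeq0$ is the contribution of $\xi_u$, $u\le0$. By
(\ref{phi}) and (A1),
\begin{equation}
E\tr B=n,\qquad E\tr B^-\le C,\qquad B^{-1}\preceq K,\qquad
EK_{tt}\le(Er_t^{-2}+1)/\omega_0.
\label{mom}
\end{equation}

We also need finite horizon versions of (\ref{J}). For $t\le m\le\infty$ and
$x=(x_s)_{t\le s\le m}$, let
$$
h_s(x)=v_s^{-1/2}\Big(x_s-\sum_{t\le u<s}A_{su}x_u\Big),\qquad
J_{t,m}(\lambda)=\inf_{x:\,x_t=1}\Big\{\lambda\|x\|^2+\sum_{t<s\le m}h_s(x)^2\Big\}.
$$
Thus $J=J_{0,\infty}$. Define
$$
d_t(\lambda)=\{v_t^{-1}+J_{t,n}(\lambda)\}^{-1}\le v_t,\qquad
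\Psi_n(\lambda)=n^{-1}\log\det(I+\lambda B).
$$

\hd{Lemma B.2.}
\begin{description}
\item{(i)} $J_{t,m}(\lambda)$ is concave in $\lambda$, and
$\lambda\le J_{t,m}(\lambda)\le\lambda N_t$. The infimum is attained, at a point
with $\|x\|^2\le N_t$. Also $J_{t,m}\uparrow J_{t,\infty}$ as $m\to\infty$, and
$J(\lambda)/\lambda\to N_0$ as $\lambda\downarrow0$.
\item{(ii)} For each $\lambda\ge0$, $\Psi_n(\lambda)\to\Psi(\lambda)$ and
$n^{-1}\sum_{t=1}^nd_t(\lambda)\to D(\lambda)$ in $L^1$. Also
$\Psi_n'(0)\to1$ in $L^1$.
\item{(iii)} A subsequence of the expected spectral distributions of $B$ converges
weakly to a probability measure $\mu$ on $(0,\infty)$ with mean one, and
$\Psi(\lambda)=\int\log(1+\lambda y)\,\mu(dy)$.
\end{description}

\hd{Proof of Lemma B.2.} (i) An infimum of affine functions is concave. The lower
bound holds because $x_t=1$, and the upper bound comes from $x_s=\phi_{st}$. This
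choice is the minimiser for $\lambda=0$. For $\lambda>0$, the upper bound forces
$\|x\|^2\le N_t$ at a minimiser. Hence the finite horizon minimisers have a
coordinatewise convergent subsequence. By Fatou's lemma the limit has cost at most
$\lim_mJ_{t,m}\le J_{t,\infty}$, which proves attainment and convergence. For
finite $m$, the minimiser for $J_{0,m}$ tends to $(\phi_{s0})_{s\le m}$ as
$\lambda\downarrow0$. So $\liminf J(\lambda)/\lambda\ge\sum_{s\le m}\phi_{s0}^2$
for every $m$.

(ii) The number $1/d_t(\lambda)$ is the minimum of $x^\T(K+\lambda I)x$ over
$x\in\mathbb R^n$ with $x_t=1$ and $x_s=0$ for $s<t$. It is therefore the ratio of
two successive trailing principal minors of $K+\lambda I$. Since
$\det K=\prod_tv_t^{-1}$,
$$
\log\det(I+\lambda K^{-1})=\sum_{t=1}^n\log\{1+v_tJ_{t,n}(\lambda)\}.
$$
The left side differs from $n\Psi_n(\lambda)$ by at most $\lambda\tr B^-$. For
$t\le n-k$ we have $J_{t,t+k}\le J_{t,n}\le J_{t,\infty}$, and both bounds are
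stationary functions of the i.i.d.\ sequence
$(r_s,(\epsilon_{s,s-j})_{j\ge1})$. Apply the ergodic theorem to the two bounds and
let $k\to\infty$. This proves the first two claims. The third follows in the same
way from $\tr K^{-1}=\sum_tv_t\sum_{t\le s\le n}\phi_{st}^2$ and $Ev_0N_0=1$.

(iii) By (\ref{mom}), $y$ and $1/y$ have bounded integrals under the expected
spectral distributions. These distributions are therefore tight on $(0,\infty)$,
and $\log(1+\lambda y)$ is uniformly integrable. The formula follows from (ii). By
(i) and dominated convergence,
$\int y\,\mu(dy)=\lim_{\lambda\downarrow0}\Psi(\lambda)/\lambda=Ev_0N_0=1$.
\hfill$\square$

\medskip
In particular $\lambda\Psi'(\lambda)=\int\lambda y(1+\lambda y)^{-1}\mu(dy)$, which
gives the properties used in Section \ref{lim}.

\app{C}{Proof of Theorem 1}

We use the bounds $0<a_c\le a_0$ from Theorem 2(I), whose proof in Appendix D does
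not depend on this appendix. Put
$$
M=\left\lceil\frac{2\log p}{|\log(1-\delta)|}\right\rceil,\qquad
\av{f_t}=\frac1n\sum_{t=M+1}^nf_t,\qquad G=W^\T W=nS,\qquad
\bar\lambda=\EA\tr G^{-1}.
$$
Then $(1-\delta)^M\le p^{-2}$. Let $\cE=\{\tr B\le\Lambda n,\ \tr K\le\Lambda n\}$,
an event in $\cA$. By (\ref{mom}), $P(\cE)\ge1-C/\Lambda$. It is thus enough to
prove each $O_P$ or $o_P$ statement on $\cE$, for every fixed $\Lambda$. Constants
may depend on $\Lambda$, and $n$ is taken to be large. For an $\cA$-measurable unit
vector $e\in\mathbb R^n$, let $G_e=W^\T(I-ee^\T)W\preceq G$.

\hd{Lemma C.1.} On $\cE$, uniformly in $e$,
\begin{equation}
\EA\|G_e^{-1}\|^3\le\frac C{n^3},\qquad
\frac p{Cn}\le\bar\lambda\le\frac{Cp}n,\qquad
\EA(\tr G_e^{-1}-\bar\lambda)^2\le\frac C{n^2}.
\label{rm}
\end{equation}
If, given $\cA$, $\eta$ is $N(0,I_p)$ and independent of $G_e$, then on $\cE$
\begin{equation}
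\EA(\eta^\T G_e^{-1}\eta-\bar\lambda)^2\le Cp/n^2.
\label{qf}
\end{equation}
Furthermore, $\|S^{-1}\|=O_P(1)$, $\bar\lambda\toP\lambda_c$ and
$n\bar\lambda/p\toP1/\Psi'(\lambda_c)$.

\hd{Proof of Lemma C.1.} Let $c_1=(1-c)/3$. On $\cE$, at most $c_1n$ eigenvalues
of $B$ lie below $c_1/\Lambda$. Intersect the span of the other eigenvectors with
$e^\perp$. This gives a subspace of dimension $k\ge p+c_1n$ on which
$x^\T Bx\ge(c_1/\Lambda)\|x\|^2$. Hence
$G_e\succeq(c_1/\Lambda)\Gamma^\T\Gamma$, where, given $\cA$, $\Gamma$ is a
$k\times p$ standard normal matrix. For such a matrix with $k\ge p\ge2$,
$$
P\left\{\|(\Gamma^\T\Gamma)^{-1}\|^{1/2}\ge\frac{3y\sqrt k}{k-p+1}\right\}
\le y^{-(k-p+1)},\qquad y\ge1;
$$
see Chen and Dongarra (2005), or Halko, Martinsson and Tropp (2011, Proposition
A.3). This proves the first bound in (\ref{rm}), the upper bound on $\bar\lambda$,
and $\|S^{-1}\|=O_P(1)$. The lower bound on $\bar\lambda$ follows from
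$\tr G^{-1}\ge p^2/\tr G$, $\EA\tr G=p\tr B$ and Jensen's inequality.

Write $W=B^{1/2}\Gamma_1$ with $\Gamma_1$ standard normal. The gradient of
$\tr G^{-1}$ in $\Gamma_1$ is $-2B^{1/2}WG^{-2}$, whose squared Frobenius norm is at
most $4\|G^{-1}\|^3\tr B$. The same bound holds for the smooth function
$\tr(G+yI)^{-1}$, $y>0$. Applying the Gaussian Poincar\'e inequality and letting
$y\downarrow0$, we get $\EA(\tr G^{-1}-\bar\lambda)^2\le C/n^2$. By interlacing,
$0\le\tr G_e^{-1}-\tr G^{-1}\le\|G_e^{-1}\|$, which completes (\ref{rm}). Given
$\cA$ and $G_e$, the form $\eta^\T G_e^{-1}\eta$ has mean $\tr G_e^{-1}$ and
variance $2\tr G_e^{-2}$, so (\ref{qf}) follows.

The remaining claims use the leave-one-out argument of Silverstein and Bai (1995).
Let $(\ell_i,e_i)$ be the eigenpairs of $B$, and put
$\eta_i=\ell_i^{-1/2}W^\T e_i$ and $\tau_i=\eta_i^\T G_{e_i}^{-1}\eta_i$. The
Sherman--Morrison formula gives
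$p=\tr(G^{-1}G)=\sum_i\ell_i\tau_i/(1+\ell_i\tau_i)$. Also
$$
\left|\frac{\ell_i\tau_i}{1+\ell_i\tau_i}
-\frac{\ell_i\bar\lambda}{1+\ell_i\bar\lambda}\right|
\le\frac{\ell_i\bar\lambda}{1+\ell_i\bar\lambda}
\left|\frac{\tau_i}{\bar\lambda}-1\right|.
$$
Taking $\EA$ and using (\ref{qf}), we obtain
$p/n=\bar\lambda\Psi_n'(\bar\lambda)\{1+O(p^{-1/2})\}$ on $\cE$. By Lemma B.2 and
concavity, $\Psi_n'(\lambda)\toP\Psi'(\lambda)$ for each $\lambda\ge0$. The function
$\lambda\Psi_n'(\lambda)$ is increasing and $\Psi_n'$ is decreasing. It follows
first that $\bar\lambda\toP\lambda_c$, and then that
$\Psi_n'(\bar\lambda)\toP\Psi'(\lambda_c)$. \hfill$\square$

\medskip
The next lemma handles the dependence between $S$ and the observations. Write
$|z|_G^2=z^\T G^{-1}z$, and let $\dist_G$ be the corresponding distance.

\hd{Lemma C.2.} Let $x\in\mathbb R^n$ be non-zero and $\cA$-measurable. Let $\cY$
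be the span of at most $2M$ of the vectors $Y_1,\dots,Y_n$, with non-random indices
at which $x$ vanishes. Put
$$
h=V^{-1/2}Lx,\qquad f=\sum_{s=1}^nh_s\xi_s+\bar\lambda W^\T x.
$$
There are random variables $q_1,q_2\ge0$, with $\EA q_1\le CM/n$ and
$\EA(q_2-\bar\lambda)^2\le Cp/n^2$ on $\cE$, such that
\begin{align}
|f|_G^2&\le\|h\|^2(q_1+q_2)+\bar\lambda^2\|x\|^2,\label{g1}\\
\dist_G^2(f,\cY)&\ge\|h\|^2q_2+\bar\lambda^2\|x\|^2-\|x\|^2(q_2-\bar\lambda)^2,
\label{g2}\\
\dist_G^2(W^\T x/\|x\|,\cY)&\ge\tfrac12\min\{1,\ q_2\|x\|^2/\|h\|^2\}.\label{g3}
\end{align}

\hd{Proof of Lemma C.2.} Condition on $\cA$, and let
$\eta=\|h\|^{-1}\sum_sh_s\xi_s$. This vector is $N(0,I_p)$. It is independent of
the vectors $\xi_s-h_s\eta/\|h\|$, $1\le s\le n$, and of $\xi_u$, $u\le0$. Since
$L^{-1}V^{1/2}h=x$, (\ref{rep}) gives
$$
W=W_0+x\eta^\T/\|h\|,
$$
with $W_0$ independent of $\eta$. Put $e=x/\|x\|$, $\alpha=\|x\|/\|h\|$,
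$y_0=W_0^\T e$ and $y=W^\T e=y_0+\alpha\eta$. Then $G=G_e+yy^\T$, and $G_e$, $y_0$
and $\cY$ are functions of $W_0$.

Let a tilde denote multiplication by $G_e^{-1/2}$. Let $\Pi$ be the orthogonal
projection onto the span of $\tilde{\cY}$ and $\tilde y_0$, and define
$$
\eta'=(I-\Pi)\tilde\eta,\qquad q_1=\|\Pi\tilde\eta\|^2,\qquad q_2=\|\eta'\|^2.
$$
As $\Pi$ is a function of $W_0$ with rank at most $2M+1$, (\ref{rm}) gives
$\EA q_1^2\le CM^2/n^2\le Cp/n^2$. Since $q_1+q_2=\eta^\T G_e^{-1}\eta$, the moment
bounds follow from this and (\ref{qf}).

By the Sherman--Morrison formula, $|z|_G$ is the Euclidean distance in
$\mathbb R^{p+1}$ from $(\tilde z,0)$ to the line spanned by $(\tilde y,1)$. Now
$$
(\tilde f,0)=F+\bar\lambda\|x\|(\tilde y,1),\qquad
F=(\|h\|\tilde\eta,\ -\bar\lambda\|x\|).
$$
Hence $|f|_G\le\|F\|$, which is (\ref{g1}). Next, $\dist_G(f,\cY)$ is the distance
from $F$ to the span of $\tilde{\cY}\times\{0\}$ and $(\tilde y,1)$. This span lies
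in the orthogonal sum of $\operatorname{range}(\Pi)\times\{0\}$ and the line spanned
by $(\alpha\eta',1)$. The projection of $F$ onto that sum has squared norm
$$
\|h\|^2q_1+\frac{\|x\|^2(q_2-\bar\lambda)^2}{1+\alpha^2q_2},
$$
and subtracting this from $\|F\|^2$ gives (\ref{g2}). Finally, let
$q=\dist^2(\tilde y,\tilde{\cY})\ge\alpha^2q_2$. Then
$\dist_G^2(y,\cY)=\min_s\{(1-s)^2q+s^2\}=q/(1+q)$, which gives (\ref{g3}).
\hfill$\square$

\medskip
Let $U_t=S^{-1/2}Y_t$, so that $n^{-1}\sum_{t=1}^n\|U_t\|^2=p$. For $t>M$, let
$\Pi_t$ be the orthogonal projection onto the span of $U_{t-1},\dots,U_{t-M}$, and
let $R_t=\|U_t-\Pi_tU_t\|^2$. For $1\le t\le n$, let $R_t^*$ be the squared distance
from $U_t$ to the span of $\{U_u:1\le u\le n,\ 0<|u-t|\le M\}$.

\hd{Lemma C.3.} There are $\cA$-measurable coefficients $\beta_{tj}$, $M<t\le n$,
such that, with $Z_t=U_t-\sum_{j\le M}\beta_{tj}U_{t-j}$,
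\begin{description}
\item{(i)} $\av{\|\Pi_tZ_t\|^2}=O_P(M)$ and
$\sum_{j\le M}\av{\beta_{tj}^2/w_j}=O_P(M)$;
\item{(ii)} $\av{R_t}/p\toP\omega_c$;
\item{(iii)} the variables $p/R_t^*$ and $w_j/\beta_{tj}^2$ are $O_P(1)$, with tail
bounds that are uniform in $t$ and $j$.
\end{description}

\hd{Proof of Lemma C.3.} Fix $t$. Let $x$ be the minimiser for
$J_{t,n}(\bar\lambda)$, extended by $x_s=0$ for $s<t$. Put $h=V^{-1/2}Lx$ and
$d=d_t(\bar\lambda)$. Then
\begin{equation}
d\,(\|h\|^2+\bar\lambda\|x\|^2)=1.
\label{dn}
\end{equation}
By the first order conditions, the $s$th entry of $(K+\bar\lambda I)x$ is $0$ for
$s>t$. By (\ref{dn}) it is $1/d$ for $s=t$. For $j\ge1$, let $g_j\in\mathbb R^n$
have entries $0$ for $s<t$ and
$$
v_s^{-1/2}A_{s,t-j}=(w_{s-t+j}/\omega_0)^{1/2}\epsilon_{s,t-j}
\qquad\text{for }s\ge t.
$$
Define $\beta_{tj}=d\,h^\T g_j$. Substituting
$\xi_s=v_s^{-1/2}(Y_s-\sum_{u<s}A_{su}Y_u)$ gives
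$$
\sum_sh_s\xi_s=\sum_{s=t}^n(Kx)_sY_s-\sum_{j\ge1}(h^\T g_j)Y_{t-j}.
$$
With $f$ as in Lemma C.2, we thus have the identity
\begin{equation}
Y_t-\sum_{j\ge1}\beta_{tj}Y_{t-j}=d\,f.
\label{key}
\end{equation}

(i) and (ii). Let $Z_t^\infty=dS^{-1/2}f$, and note that
$\|S^{-1/2}z\|^2=n|z|_G^2$. Apply Lemma C.2 with $\cY$ spanned by
$Y_{t-1},\dots,Y_{t-M}$. By (\ref{g1}), (\ref{g2}) and (\ref{dn}),
\begin{align*}
\|\Pi_tZ_t^\infty\|^2&\le nd\{q_1+(q_2-\bar\lambda)^2/\bar\lambda\},\\
\big|\,\|Z_t^\infty\|^2-n\bar\lambda d\,\big|
&\le nd\{q_1+|q_2-\bar\lambda|+(q_2-\bar\lambda)^2/\bar\lambda\}.
\end{align*}
On $\cE$, the right sides have conditional expectations at most $CMv_t$ and
$C\sqrt p\,v_t$. Therefore
\begin{equation}
\av{\|\Pi_tZ_t^\infty\|^2}=O_P(M),\qquad
\av{\|Z_t^\infty\|^2}=n\bar\lambda\av{d_t(\bar\lambda)}+O_P(\sqrt p).
\label{zi}
\end{equation}

By (\ref{dn}), $\beta_{tj}^2\le d\|g_j\|^2\le v_t\|g_j\|^2$. The last expression is
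independent of $Y_{t-j}$ and has mean at most $w_j/(1-b_0)$. This proves the second
part of (i). By Minkowski's inequality it also gives
$$
E\Big\|\sum_{j>M}\beta_{tj}Y_{t-j}\Big\|^2\le Cp\,b_0^M\le C/p.
$$
In view of (\ref{key}) and $\|S^{-1}\|=O_P(1)$, we get
$\av{\|Z_t-Z_t^\infty\|^2}=O_P(1/p)$. As $\av{\|Z_t^\infty\|^2}=O_P(p)$, the
Cauchy--Schwarz inequality shows that (\ref{zi}) also holds for $Z_t$. This
completes (i).

Each $d_t(\lambda)$ is monotone in $\lambda$ and $D$ is continuous. Lemmas B.2 and
C.1 therefore give $\av{d_t(\bar\lambda)}\toP D(\lambda_c)$. Since
$R_t=\|Z_t\|^2-\|\Pi_tZ_t\|^2$ and $n\bar\lambda/p\toP1/\Psi'(\lambda_c)$, (ii)
follows.

(iii) Apply (\ref{g3}) with the $t$th coordinate vector in place of $x$. This gives
$R_t^*\ge\frac n2\min(1,q_2/K_{tt})$. The claim for $R_t^*$ follows from
(\ref{mom}), (\ref{rm}) and the moment bound on $q_2$.

For $\beta_{tj}$, we first remove the dependence of $h$ on $g_j$, which enters
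through $\bar\lambda$. Let $x^\circ$ and $h^\circ$ be defined as $x$ and $h$, with
$\lambda_c$ in place of $\bar\lambda$. Write
$\mathcal Q_\lambda(z)=z^\T(K+\lambda I)z$. The vectors $x$ and $x^\circ$ minimise
$\mathcal Q_{\bar\lambda}$ and $\mathcal Q_{\lambda_c}$ over the same affine set, so
$$
\|h^\circ-h\|^2\le\mathcal Q_{\bar\lambda}(x^\circ-x)
=\mathcal Q_{\bar\lambda}(x^\circ)-\mathcal Q_{\bar\lambda}(x)
\le(\bar\lambda-\lambda_c)(\|x^\circ\|^2-\|x\|^2)\le|\bar\lambda-\lambda_c|N_t.
$$
As $E\|g_j\|^2\le Cw_j$, it follows that
$h^\T g_j=(h^\circ)^\T g_j+o_P(w_j^{1/2})$, uniformly in $t$ and $j$. The vector
$h^\circ$ depends only on $\{r_s\}$ and $\{\epsilon_{su}:u\ge t\}$, and
$h_t^\circ=v_t^{-1/2}$. Given these variables, $(h^\circ)^\T g_j$ is centred normal
with variance at least $w_j/(\omega_0v_t)$. Finally,
$1/d\le1/v_t+\bar\lambda N_t=O_P(1)$. The claim for $\beta_{tj}=d\,h^\T g_j$
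follows. \hfill$\square$

\medskip
We now expand the criterion. As in Ding and Zheng (2024), the recursion is
truncated so that it becomes a multiple of the identity plus a matrix of low rank.
For $t>M$ and $\omega=\omega(\theta)$, define the non-negative quantities
\begin{align*}
T_t(\theta)&=\log\det\Big\{I+\omega^{-1}\sum_{j\le M}w_j(\theta)U_{t-j}U_{t-j}^\T\Big\},\\
X_t(\theta)&=\min_{y\in\mathbb R^M}\Big\{\Big\|\Pi_tU_t-\sum_{j\le M}y_jU_{t-j}\Big\|^2
+\omega\sum_{j\le M}\frac{y_j^2}{w_j(\theta)}\Big\}.
\end{align*}
When $w_j(\theta)=0$, we set $y_j=0$ and omit the corresponding penalty.

\hd{Lemma C.4.} Uniformly over $\theta\in\Theta$,
$$
Q_n(\theta)=\log\det S+p\log\omega+\frac{\av{R_t}}\omega
+\av{T_t(\theta)}+\frac{\av{X_t(\theta)}}\omega+O_P(\log p).
$$

\hd{Proof of Lemma C.4.} Let
$$
\Omega_t=S^{-1/2}\hat H_t(\theta)S^{-1/2}
=\{\omega+(1-\omega)b^{t-1}\}I+\sum_{j<t}w_j(\theta)U_{t-j}U_{t-j}^\T\succeq\delta I.
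$$
Then $Q_n(\theta)-\log\det S$ is the average over $1\le t\le n$ of
$\log\det\Omega_t+U_t^\T\Omega_t^{-1}U_t$. We have
$|\log\det\Omega_t|\le p\log(1/\delta)+\tr\Omega_t$. The terms with $t\le M$
therefore contribute at most $Cn^{-1}(Mp+\sum_{t\le M}\|U_t\|^2)=O_P(M)$.

For $t>M$, put $\Omega_t^M=\omega I+\sum_{j\le M}w_j(\theta)U_{t-j}U_{t-j}^\T$. Then
$\log\det\Omega_t^M=p\log\omega+T_t(\theta)$, and the ridge regression identity
gives $U_t^\T(\Omega_t^M)^{-1}U_t=\{R_t+X_t(\theta)\}/\omega$. Since
$\av{p\log\omega}=p\log\omega+O(M)$, it remains to bound the effect of
$\Delta_t=\Omega_t-\Omega_t^M\succeq0$. We have
$$
\tr\Delta_t\le p^{-1}+\|S^{-1}\|\zeta_t,\qquad
\zeta_t=\sum_{j>M}(1-\delta)^{j-1}\|Y_{t-j}\|^2,\qquad E\zeta_t\le(\delta p)^{-1}.
$$
The log determinants of $\Omega_t$ and $\Omega_t^M$ differ by at most
$\tr\Delta_t/\delta$. The two quadratic forms differ by at most
$$
\delta^{-2}\|U_t\|^2\min(1,\tr\Delta_t)\le
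\delta^{-2}\left\{\|U_t\|^2/p+(1+\|S^{-1}\|)^2\|Y_t\|^2\min(1,\zeta_t)\right\}.
$$
By (\ref{model}), $E(\|Y_t\|^2\mid Y_u,\,u<t-M)\le p+(a_0+b_0)^M\tr H_{t-M}$, and
$\zeta_t$ is a function of the conditioning variables. Hence
$E\{\|Y_t\|^2\min(1,\zeta_t)\}\le pE\zeta_t+1/p\le C$. None of these bounds depends
on $\theta$, and their averages are $O_P(1)$. \hfill$\square$

\hd{Lemma C.5.} Fix $a_*>0$ and $0<b_1<b_0<b_2<1-\delta$. The following hold
uniformly over the indicated subsets of $\Theta$.
\begin{description}
\item{(i)} If $a\ge a_*$ and $b=b_0$, then $\av{X_t(\theta)}=O_P(\log p)$ and
$$\av{T_t(\theta)}\le\frac{(\log p)^2}{2|\log b_0|}+O(\log p).$$
\item{(ii)} If $a\ge a_*$ and $b\ge b_2$, then
$$\av{T_t(\theta)}\ge\{1-o_P(1)\}\frac{(\log p)^2}{2|\log b_2|}.$$
\item{(iii)} If $b\le b_1$, then $\av{X_t(\theta)}\ge\{1-o_P(1)\}p^{\nu/2}$, where
$\nu=1-\log b_0/\log b_1>0$.
\end{description}

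\hd{Proof of Lemma C.5.} (i) For $X_t$, take $y_j=\beta_{tj}$ and use Lemma C.3(i).
For $T_t$, the inequalities of Hadamard and Jensen, together with
$\av{\|U_{t-j}\|^2}\le p$, give
$\av{T_t(\theta)}\le\sum_{j\le M}\log(1+b_0^{j-1}p/\delta)$. Each summand is
$\{\log p-(j-1)|\log b_0|\}_+ +O(1)$, and summing gives the bound.

(ii) The Gram determinant of any subset of $U_{t-1},\dots,U_{t-M}$ is a product of
successive squared distances. It is thus at least the product of the corresponding
$R_{t-j}^*$. Expanding the determinant in $T_t$ as a sum of weighted Gram
determinants, and using $\omega\le1$, we get
$$
T_t(\theta)\ge\sum_{j\le M}\log(1+a_*b_2^{j-1}R_{t-j}^*).
$$
By Lemma C.3(iii) and Markov's inequality, $R_s^*\ge p/\log p$ for all but $o_P(n)$
indices $s$. Consequently
$$
\av{T_t(\theta)}\ge\{1-o_P(1)\}\sum_{j\le M}\log(1+a_*b_2^{j-1}p/\log p).
$$
As $M\ge2\log p/|\log b_2|$, the sum equals $\{1+o(1)\}(\log p)^2/(2|\log b_2|)$.

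(iii) Take $j=1+\lceil\log p/|\log b_1|\rceil\le M$. Then $w_j(\theta)\le1/p$,
whereas the true weight satisfies $pw_j\ge p^\nu/C$. For any $y\in\mathbb R^M$,
$$
\Big\|\Pi_tU_t-\sum_iy_iU_{t-i}\Big\|^2
=\Big\|\Pi_tZ_t-\sum_i(y_i-\beta_{ti})U_{t-i}\Big\|^2
\ge\tfrac12R_{t-j}^*(y_j-\beta_{tj})^2-\|\Pi_tZ_t\|^2.
$$
The penalty in $X_t(\theta)$ is at least $\delta py_j^2$. Minimising over $y_j$ gives
$$
X_t(\theta)\ge\tfrac14\min(R_{t-j}^*,\delta p)\,\beta_{tj}^2-\|\Pi_tZ_t\|^2.
$$
By Lemma C.3(iii), the first term exceeds $p^{\nu/2}$ for all but $o_P(n)$ indices
$t$. By Lemma C.3(i), the second has average $O_P(\log p)$. \hfill$\square$

\hd{Proof of Theorem 1.} Write $\hat\omega=\omega(\hat\theta)$ and
$\theta_c=(a_c,b_0)$. The point $\theta_c$ is interior to $\Theta$, and
$\omega(\theta_c)=\omega_c\in[\omega_0,1)$.

(a) We have $Q_n(\hat\theta)\le Q_n(\theta_c)$ and $T_t,X_t\ge0$. Lemmas C.3(ii),
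C.4 and C.5(i) then give
$$
\log\hat\omega+\omega_c/\hat\omega\le\log\omega_c+1+o_P(1).
$$
The function $\log\omega+\omega_c/\omega$ is continuous on $[\delta,1]$ and has its
only minimum at $\omega_c$. Hence $\hat\omega\toP\omega_c$.

(b) Let $\tilde\theta=((1-b_0)(1-\hat\omega),\,b_0)$. By (a),
$\tilde\theta\toP\theta_c$, so $Q_n(\hat\theta)\le Q_n(\tilde\theta)$ with
probability tending to one. Because $\omega(\tilde\theta)=\hat\omega$, the terms of
order $p$ in Lemma C.4 cancel exactly in this comparison. By Lemma C.5(i), what
remains is
\begin{equation}
\av{T_t(\hat\theta)}+\av{X_t(\hat\theta)}
\le\frac{(\log p)^2}{2|\log b_0|}+O_P(\log p).
\label{fin}
\end{equation}
With probability tending to one,
$\hat a=(1-\hat b)(1-\hat\omega)\ge\delta(1-\omega_c)/2>0$. Since
$|\log b_2|<|\log b_0|$, (\ref{fin}) and Lemma C.5(ii) give
$P(\hat b\ge b_2)\to0$. Likewise Lemma C.5(iii) gives $P(\hat b\le b_1)\to0$. As
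$b_1$ and $b_2$ may be arbitrarily close to $b_0$, we conclude that
$\hat b\toP b_0$, and so $\hat a\toP(1-b_0)(1-\omega_c)=a_c$. This proves (I).

(c) By Lemma C.5(i) and (\ref{fin}), $\av{T_t}$ and $\av{X_t}$ are $o_P(p)$ at both
$\theta_0$ and $\hat\theta$. Part (II) now follows from (a) and Lemmas C.3(ii) and
C.4. \hfill$\square$

\app{D}{Proof of Theorem 2}

\hd{Proof of Theorem 2 (I).} The case $c=0$ is immediate, so let
$\lambda=\lambda_c>0$. Write $J=J(\lambda)$, and let $J'$ be the right derivative at
$\lambda$. The function $J(\lambda)-\lambda$ is concave and non-decreasing and
vanishes at zero. Hence $1\le J'\le J/\lambda\le N_0$. The function $J(\cdot)$ is
independent of $v_0$. With $\psi(y)=E\{v_0/(1+v_0y)\}$, dominated convergence gives
\begin{equation}
D(\lambda)=E\psi(J),\qquad\Psi'(\lambda)=E\{J'\psi(J)\}.
\label{dp}
\end{equation}
It follows that $c=\lambda\Psi'(\lambda)\le E\{J\psi(J)\}$. We bound the last
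expectation in two ways. As $\psi$ is decreasing, $J$ and $\psi(J)$ have
non-positive covariance. Also $E\{J\psi(J)\}=E\{v_0J/(1+v_0J)\}$, to which Jensen's
inequality applies. Thus
\begin{equation}
c\le D(\lambda)\,EJ,\qquad c\le\frac{\omega_0EJ}{1+\omega_0EJ}.
\label{two}
\end{equation}

To bound $EJ$, let $\bar J>0$ solve
$\bar J=\lambda+\rho\bar J/(1+\omega_0\bar J)$, and put $k=1/(1+\omega_0\bar J)$.
Then $\lambda=(1-\rho k)\bar J$ and $1-k=\omega_0k\bar J$. In (\ref{J}), use the
sequence defined by $x_0=1$ and $x_s=k\sum_{0\le u<s}A_{su}x_u$. It satisfies
$Ex_s^2=k^2\sum_{0\le u<s}w_{s-u}Ex_u^2$, so $E\sum_sx_s^2=1/(1-\rho k^2)$. The
second sum in (\ref{J}) has mean $\omega_0^{-1}\rho(1-k)^2E\sum_sx_s^2$. Therefore
$$
EJ\le\frac{\lambda+\rho(1-k)^2/\omega_0}{1-\rho k^2}
=\frac{(1-\rho k)\bar J+\rho k(1-k)\bar J}{1-\rho k^2}=\bar J.
$$
The second inequality in (\ref{two}) now gives $k\le1-c$, and the first gives
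$$
\omega_c=\frac{\lambda D(\lambda)}c\ge\frac\lambda{\bar J}=1-\rho k\ge1-\rho(1-c).
$$
Since $(1-b_0)\rho=a_0$, this is the bound $a_c\le(1-c)a_0$.

To prove $a_c>0$, it suffices by (\ref{dp}) to show that $J'>1$ almost surely.
Suppose $J'=1$. By concavity and monotonicity,
$J(2\lambda)-2\lambda=J(\lambda)-\lambda$. Let $x$ attain $J(2\lambda)$. Using this
$x$ in the problem at $\lambda$ gives
$$
J(\lambda)-\lambda\le J(2\lambda)-2\lambda-\lambda\sum_{s\ge1}x_s^2,
$$
so $x=(1,0,0,\dots)$. The first order condition for $x_1$ at this point is
$$
A_{10}/v_1=\sum_{s\ge2}A_{s1}A_{s0}/v_s.
$$
This event has probability zero, because $\epsilon_{10}$ appears only on the left.
\hfill$\square$

\hd{Proof of Theorem 2 (II).} Let $m_2=\int y^2\mu(dy)$. By Lemma B.2, as
$\lambda\downarrow0$,
$$
\frac{\omega_0-D(\lambda)}\lambda=E\,\frac{v_0^2J(\lambda)/\lambda}{1+v_0J(\lambda)}
\to Ev_0^2\,EN_0=\omega_0\kappa,\qquad
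\frac{1-\Psi'(\lambda)}\lambda=\int\frac{y^2\mu(dy)}{1+\lambda y}\to m_2.
$$
Also $\lambda_c/c\to1$ as $c\to0$. Provided $m_2<\infty$, we obtain
\begin{equation}
a_c=a_0-c\,(1-a_0-b_0)(m_2-\kappa)+o(c).
\label{slope}
\end{equation}
It remains to compute $m_2$.

(a) We show that $m_2=\lim_nn^{-1}E\tr B^2$ whenever this limit exists. Weak
convergence gives $m_2\le\lim_nn^{-1}E\tr B^2$. For the converse, Fischer's
determinant inequality and stationarity give $E\Psi_{kn}\le E\Psi_n$ for every
integer $k\ge1$. Hence $\Psi\le E\Psi_n$ for all $n$, and
$$
\lambda^{-2}\{\lambda-\Psi(\lambda)\}\ge\lambda^{-2}\{\lambda-E\Psi_n(\lambda)\}.
$$
Both $\mu$ and the expected spectral distribution of $B$ have mean one. Letting
$\lambda\downarrow0$, monotone convergence therefore gives
$m_2\ge n^{-1}E\tr B^2$.

(b) Given $\cA$, the first two columns of $W$ are independent $N(0,B)$ vectors, so
$E\tr B^2=E(\sum_{t=1}^nY_{t,1}Y_{t,2})^2$. Each coordinate of $Y_t$ is a
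GARCH$(1,1)$ process whose innovation $\chi$ has $E\chi^4=3\kappa$. The condition
$(3\kappa-1)\gamma<1$ is equivalent to $E(a_0\chi^2+b_0)^2<1$. Iterating the
variance recursion and applying Minkowski's inequality shows that fourth moments
are finite. The matrices $\Xi_t=Y_tY_t^\T-H_t$ are martingale differences, and
$$
H_t=I+a_0\sum_{j\ge1}(a_0+b_0)^{j-1}\Xi_{t-j}.
$$
Let $\sigma^2=E\Xi_{t,12}^2$. The sequence $Y_{t,1}Y_{t,2}=\Xi_{t,12}+H_{t,12}$ is a
moving average of $\Xi_{t,12}$ whose coefficients sum to $1/\omega_0$. So the limit
in (a) exists, and $m_2=\sigma^2/\omega_0^2$.

Let $m_{12}=E(Y_{t,1}^2Y_{t,2}^2)$. The last display gives
$$
EH_{t,12}^2=\gamma\sigma^2,\qquad m_{12}=(1+\gamma)\sigma^2,\qquad
E(H_{t,11}H_{t,22})=1+\gamma\{m_{12}-E(H_{t,11}H_{t,22})\}.
$$
Hence $E(H_{t,11}H_{t,22})=(1+\gamma)^{-1}+\gamma\sigma^2$. By conditional
normality, $m_{12}=\kappa E(H_{t,11}H_{t,22}+2H_{t,12}^2)$. Combining these,
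$$
(1+\gamma)\sigma^2=\kappa\{(1+\gamma)^{-1}+3\gamma\sigma^2\},
\qquad\text{so}\qquad
m_2=\frac\kappa{\omega_0^2(1+\gamma)\{1-(3\kappa-1)\gamma\}}.
$$
Substitution in (\ref{slope}) finishes the proof. \hfill$\square$

\section*{References}
\begin{description}
\item Chen, Z. and Dongarra, J. J. (2005). Condition numbers of Gaussian random
matrices. {\it SIAM J. Matrix Anal. Appl.}, {\bf 27}, 603--620.

\item Ding, Y. and Zheng, X. (2024). High-dimensional covariance matrices under
dynamic volatility models: asymptotics and shrinkage estimation.
{\it Ann. Statist.}, {\bf 52}, 1027--1049.

\item Engle, R. F. and Kroner, K. F. (1995). Multivariate simultaneous generalized
ARCH. {\it Econometric Theory}, {\bf 11}, 122--150.

\item Engle, R. F., Ledoit, O. and Wolf, M. (2019). Large dynamic covariance
matrices. {\it J. Bus. Econom. Statist.}, {\bf 37}, 363--375.

\item Engle, R. F. and Mezrich, J. (1996). GARCH for groups. {\it Risk}, {\bf 9},
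36--40.

\item Engle, R. F., Shephard, N. and Sheppard, K. (2008). Fitting vast dimensional
time-varying covariance models. Working paper, New York University.

\item Engle, R. F. and Sheppard, K. (2001). Theoretical and empirical properties of
dynamic conditional correlation multivariate GARCH. NBER Working Paper 8554.

\item Francq, C., Horv\'ath, L. and Zako\"{\i}an, J.-M. (2011). Merits and drawbacks
of variance targeting in GARCH models. {\it J. Financial Econometrics}, {\bf 9},
619--656.

\item Hafner, C. M. and Reznikova, O. (2012). On the estimation of dynamic
conditional correlation models. {\it Comput. Statist. Data Anal.}, {\bf 56},
3533--3545.

\item Halko, N., Martinsson, P. G. and Tropp, J. A. (2011). Finding structure with
randomness: probabilistic algorithms for constructing approximate matrix
decompositions. {\it SIAM Review}, {\bf 53}, 217--288.

\item Matsui, M. and Pedersen, R. S. (2022). Characterization of the tail behavior
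of a class of BEKK processes: a stochastic recurrence equation approach.
{\it Econometric Theory}, {\bf 38}, 1--34.

\item Pakel, C., Shephard, N., Sheppard, K. and Engle, R. F. (2021). Fitting vast
dimensional time-varying covariance models. {\it J. Bus. Econom. Statist.},
{\bf 39}, 652--668.

\item Pedersen, R. S. and Rahbek, A. (2014). Multivariate variance targeting in the
BEKK--GARCH model. {\it Econometrics Journal}, {\bf 17}, 24--55.

\item Pedersen, R. S. and Wintenberger, O. (2018). On the tail behavior of a class
of multivariate conditionally heteroskedastic processes. {\it Extremes}, {\bf 21},
261--284.

\item Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of
eigenvalues of a class of large dimensional random matrices.
{\it J. Multivariate Anal.}, {\bf 54}, 175--192.
\end{description}

\end{document}
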